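# A short proof of the Pinchover–Versano theorem on optimal Hardy weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinchover and Versano showed that every optimal Hardy weight on the half-line lifts to a critical Hardy weight for a subcritical elliptic operator. The lifted weight is optimal at infinity, and it is null-critical if the operator is symmetric. We give a short proof using the chain rule and the strong maximum principle. One explicit compactly supported function gives both optimality at infinity and null-criticality. The argument needs no symmetry and works at each end separately.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain. Closures and boundaries are taken in $\Omega$, and $x\to\infty$ means that $x$ leaves every compact subset of $\Omega$. Let $A$ be a measurable, symmetric, locally bounded and locally uniformly positive definite matrix field, and put $|\xi|_A^2=A\xi\cdot\xi$. As in [PV], the operator $P$ has one of two forms:

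- **(D)** $Ph=-\operatorname{div}(A\nabla h+h\tilde b)+b\cdot\nabla h+ch$, with $b,\tilde b\in L^p_{\rm loc}$ and $c\in L^{p/2}_{\rm loc}$ for some $p>n$;
- **(N)** $Ph=-\operatorname{tr}(AD^2h)+b\cdot\nabla h+ch$, with locally Hölder coefficients.

We call an open set $E\subset\Omega$ an *end* if $\partial E$ is compact and $\overline E$ is not. This includes $\Omega\setminus K$ for compact $K$, and each of its components that is not relatively compact.

A function $W\gneq0$ is a *Hardy weight* for $P$ if $P-W$ has a positive supersolution. An operator is *critical* if it has a positive supersolution but no Hardy weight. A *ground state* is a positive solution $v$ of *minimal growth*: if $K\neq\emptyset$ is compact, and $g$ is a positive supersolution in $\Omega\setminus K$ that is continuous up to $\partial K$ and satisfies $v\le g$ there, then $v\le g$ in $\Omega\setminus K$.

A Hardy weight $W$ is *optimal at infinity* if, for every $\lambda>1$ and compact $K$, the operator $P-\lambda W$ has no positive supersolution in $\Omega\setminus K$. It is *optimal* if $P-W$ is critical and *null-critical*. The latter means that $\int_E Wvv^*\,dx=\infty$ for each end $E$, where $v$ and $v^*$ are the ground states of $P-W$ and $P^*-W$.

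**Theorem.** Let $0\lneq\varphi\in C_c^\infty(\Omega)$, and let $u,G>0$ satisfy
$$Pu=0,\qquad PG=\varphi,\qquad t:=G/u\to0\quad\text{as }x\to\infty .$$
Let $I=(0,\ell)$, $\ell\le\infty$, contain $t(\Omega)$, and let $0\le w\in L^\infty_{\rm loc}(I)$. Suppose that $f>0$ solves $-f''=wf$ in $I$, that $f'\ge0$ on $t(\operatorname{supp}\varphi)$, and that
$$\int_0^\delta f^{-2}\,d\tau=\int_0^\delta wf^2\,d\tau=\infty\qquad(\delta\in I).\tag{1}$$
Put $v=uf(t)$ and $W=Pv/v$. Then:

**(a)** $W=w(t)|\nabla t|_A^2+f'(t)\varphi/v\ge0$.

**(b)** $P-W$ is critical with ground state $v$. Every positive supersolution of $P-W$ in $\Omega$ is a multiple of $v$.

**(c)** For every end $E$ and every $\varepsilon>0$, the operator $P-(1+\varepsilon)W$ has no positive supersolution in $E$.

**(d)** For every end $E$ and every positive solution $z$ of $(P^*-W)z=0$ in $E$, we have $\int_E Wvz\,dx=\infty$.

In particular, $W$ is an optimal Hardy weight, whether or not $P$ is symmetric.

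### Previous results

The construction and the case $f(\tau)=\sqrt\tau$ are due to Devyver, Fraas and Pinchover [DFP]. The version with a Green potential is stated in [KP].

The main theorem of Pinchover and Versano [PV, Theorem 5.3] treats every locally bounded optimal weight $w$ on $(0,\infty)$. It gives (a), (b), optimality at infinity and, **for symmetric $P$**, null-criticality. Its proof uses a Khas'minskiĭ criterion from [DFP], a Sturm–Liouville oscillation theorem, and the coarea formula together with Green's formula on level sets of $t$.

For nonsymmetric $P$, [PV, Theorem 6.4] proves null-criticality when $f(\tau)=\sqrt{2\tau-a\tau^2}$. This takes a separate, longer argument. It uses explicit oscillating solutions at two frequencies, auxiliary adjoint Dirichlet problems, a convergence theorem from [DFP], and an approximation of irregular level sets.

Kovařík and Pinchover [KP] showed that null-criticality implies optimality at infinity, using Green function estimates in the nonsymmetric case. The later extension to mixed boundary conditions [PV2] still assumes symmetry to obtain null-criticality for general $w$. The recent variational construction in [DKP] also uses the coarea and Gauss–Green formulas.

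### What is new

The oscillation argument, the level-set computation and the separate nonsymmetric argument are all replaced by one pointwise inequality, (5) below. Parts (c) and (d) follow from it at once. We never integrate over a level set or solve an auxiliary equation.

The result is also stronger. To my knowledge, (d) is new for nonsymmetric $P$ and general $w$. Section 4 checks that the Theorem contains both theorems of [PV] in full.

The other ingredients are known. The chain rule (2) is from [DFP], and the change of variable in Step 1 is reduction of order. Step 2 is Khas'minskiĭ's argument (compare [DFP, Proposition 6.1]), written out rather than cited. Building barriers from one exhaustion function is classical in tests for null recurrence of diffusions [Kh, Bh], as is testing the adjoint equation against them [BKRS].

## 2. Conventions and standard tools

In case (D), equations and inequalities are understood weakly in $W^{1,2}_{\rm loc}$, using the form
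$$B(h,\eta)=\int (A\nabla h+h\tilde b)\cdot\nabla\eta+(b\cdot\nabla h+ch)\eta\,dx .$$
In case (N), they hold almost everywhere for functions in $W^{2,n}_{\rm loc}$, a class that includes classical supersolutions. By interior regularity, $u$ and $G$ are continuous in case (D) and $C^2$ in case (N). A nonnegative supersolution $h$ is identified with its lower semicontinuous representative $h(x)=\operatorname{ess\,liminf}_{y\to x}h(y)$.

We use the **strong maximum principle**: *if $h\ge0$ and $Ph\ge0$ in a connected open set, and $h$ vanishes at one point of it, then $h\equiv0$ there.* In case (D) this follows from the weak Harnack inequality [Tr]. In case (N) it is [GT, Theorem 9.6], applied with $c_+$ in place of $c$.

**Lemma 1 (maximum principle).** Let $U\subset\Omega$ be nonempty and open, and let $V\ge0$. Suppose that $(P-V)g\ge0\ge(P-V)\psi$ in $U$, where $g>0$ is lower semicontinuous on $\overline U$ and $\psi\ge0$ is continuous on $\overline U$. If $\psi/g$ attains its maximum over $\overline U$, then either it does so on $\partial U$, or $U=\Omega$ and $\psi/g$ is constant.

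*Proof.* We may assume that the maximum $\kappa$ is positive and is attained at some $x_0\in U$. Then $h=\kappa g-\psi\ge0$ vanishes at $x_0$, and $Ph\ge Vh\ge0$. Hence $\psi/g=\kappa$ on the component $U_0$ of $U$ containing $x_0$. By upper semicontinuity, the same holds on $\partial U_0\subset\partial U$. Finally, $\partial U_0=\emptyset$ only if $U_0=\Omega$. ∎

Since $\psi/g$ is upper semicontinuous, the maximum is always attained when $\overline U$ is compact.

**Lemma 2 (chain rule).** For $y\in C^{1,1}_{\rm loc}(I)$,
$$P\big(uy(t)\big)=y'(t)\varphi-uy''(t)|\nabla t|_A^2.\tag{2}$$

*Proof.* Put $h=uy(t)$, $\alpha=y'(t)$ and $\beta=y(t)-ty'(t)$. Then
$$h=\alpha G+\beta u,\qquad \nabla h=\alpha\nabla G+\beta\nabla u,\qquad \nabla\alpha=y''(t)\nabla t,\qquad\nabla\beta=-t\nabla\alpha .$$
The last two identities are the Sobolev chain rule for Lipschitz functions [MM]. As usual, $\nabla t=0$ a.e. on the preimage of a null set, and the products are read as $0$ there. Since $\nabla G-t\nabla u=u\nabla t$, the product rule gives
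$$\begin{aligned}
B(h,\eta)&=B(G,\alpha\eta)+B(u,\beta\eta)-\int uy''(t)|\nabla t|_A^2\,\eta\,dx&&\text{in case (D)},\\
D^2h&=\alpha D^2G+\beta D^2u+uy''(t)\,\nabla t\otimes\nabla t&&\text{in case (N)},
\end{aligned}$$
where $\eta\in C_c^\infty(\Omega)$. Now use $PG=\varphi$ and $Pu=0$. ∎

Taking $y=f$ **proves (a)**. In particular, $W\in L^1_{\rm loc}$ in case (D) and $W\in L^\infty_{\rm loc}$ in case (N).

**The adjoint equation.** In case (D), a solution of $(P^*-W)z=0$ in $E$ is a continuous $z\in W^{1,2}_{\rm loc}(E)$ with $B(\eta,z)=\int W\eta z$ for all $\eta\in C_c^\infty(E)$. In case (N), we only require $z\in L^1_{\rm loc}(E)$ and $\int zP\eta=\int W\eta z$. By mollification,
$$\int_E z\,(P-W)\psi\,dx=0\tag{3}$$
for every $\psi$ with compact support in $E$ that has the regularity of the functions in Lemma 2. In case (N) this means $\psi\in C^{1,1}$. In case (D) it means $\psi\in C\cap W^{1,2}$ and $P\psi\in L^1$; there, mollifying $z$ gives $\int zP\psi=B(\psi,z)$, and mollifying $\psi$ gives $B(\psi,z)=\int W\psi z$.

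## 3. Proof of (b), (c) and (d)

**Step 1: a change of variable.** Given a compact set $K\subset\Omega$, possibly empty, choose $\delta>0$ such that $t>\delta$ on $K\cup\operatorname{supp}\varphi$. Define
$$S(\tau)=\int_\tau^\delta f^{-2},\qquad s=S(t),\qquad \rho(S(\tau))=w(\tau)f(\tau)^4 .$$
Then $s<0$ on $K\cup\operatorname{supp}\varphi$, and the two conditions in (1) become
$$s(x)\to\infty\ \text{ as }x\to\infty,\qquad\int_0^\infty\rho=\infty .$$
In particular, the sets $\{s\le R\}$ are compact. Also, $\rho\ge0$ is locally bounded on $[0,\infty)$.

For $F\in C^{1,1}_{\rm loc}(\mathbb R)$, the function $y=fF(S)$ satisfies $y''+wy=f^{-3}F''(S)$. Since $\nabla s=-f(t)^{-2}\nabla t$, formula (2) gives, outside $\operatorname{supp}\varphi$,
$$(P-W)\big(vF(s)\big)=-F''(s)\,v|\nabla s|_A^2,\qquad W=\rho(s)|\nabla s|_A^2.\tag{4}$$

**Step 2: proof of (b).** Let $g$ be a supersolution of $P-W$ in $U=\Omega\setminus K$ that is positive and lower semicontinuous on $\overline U$. By (4), $(1-s/R)v$ is a solution in $\{0<s<R\}$. On that set, Lemma 1 gives
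$$(1-s/R)\,v/g\le\max_{\{s=0\}}v/g .$$
Letting $R\to\infty$, we see that $v/g$ attains its maximum over $\overline U$ on the compact set $\overline U\cap\{s\le0\}$.

Now apply Lemma 1 in $U$. If $K\neq\emptyset$, the maximum is attained on $\partial K$, so $v$ has minimal growth. If $K=\emptyset$, then $g$ is a multiple of $v$. In particular $(P-W)g=0$, so $P-W$ has no Hardy weight.

**Step 3: the test function.** Fix an end $E$, take $K=\partial E$ in Step 1, and let $\varepsilon>0$. The function
$$\Phi(r)=2r-1-\varepsilon\int_1^r(r-\sigma)\rho(\sigma)\,d\sigma\qquad(r\ge1)$$
is concave, with $\Phi(1)=1$ and $\Phi'(1)=2$. Moreover, $\Phi'(r)=2-\varepsilon\int_1^r\rho\to-\infty$. So $\Phi$ returns to the value $1$ at some $R>1$, with slope $-2k<0$. Join it to zero by two parabolas:
$$F(r)=\begin{cases}(r_+)^2,& r\le1,\\ \Phi(r),&1\le r\le R,\\ \big((1-k(r-R))_+\big)^2,& r\ge R.\end{cases}$$
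Then $F\ge0$ is $C^{1,1}$ and is supported in $[0,R+1/k]$. On $(0,1)$ we have $F''=2$. On $(1,R)$ we have $F''=-\varepsilon\rho$ and $F\ge1$. Elsewhere $F''\ge0$.

Put $\psi=\mathbf 1_E\,vF(s)$. Since $F(s)$ vanishes near $\partial E\cup\operatorname{supp}\varphi$, the function $\psi$ has compact support in $E$, and (4) gives
$$\boxed{\,(P-W)\psi\le\varepsilon W\min\{v,\psi\}-q\,},\qquad q:=2v|\nabla s|_A^2\,\mathbf 1_{E\cap\{0<s<1\}}.\tag{5}$$

The function $q\ge0$ does not depend on $\varepsilon$, and it is positive on a set of positive measure. Indeed, $q=2v|\nabla\chi|_A^2$ for the continuous Sobolev function $\chi=\mathbf 1_E\min\{s_+,1\}$. The set $\Omega$ is connected, and $\chi$ is not constant: it is $0$ on $\operatorname{supp}\varphi$, and it takes the value $1$ because $\overline E$ is not compact.

**Step 4: proof of (c).** By (5), $(P-(1+\varepsilon)W)\psi\le0$. Suppose this operator had a positive supersolution $g$ in $E$. Then $\psi/g$ would have a positive maximum on the compact closure of $U=\{\psi>0\}$ and would vanish on $\partial U$. This contradicts Lemma 1. (In particular, $W\not\equiv0$.)

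**Step 5: proof of (d).** Multiply (5) by $z$, integrate, and use (3):
$$0<\int_E qz\,dx\le\varepsilon\int_E Wvz\,dx .$$
This holds for every $\varepsilon>0$, so the last integral is infinite. ∎

## 4. The statements of Pinchover and Versano

In [PV], $P$ is subcritical with minimal Green function $\mathcal G$, and $G=\int\mathcal G(\cdot,y)\varphi(y)\,dy$. The hypothesis there is $\mathcal G(\cdot,x_0)/u\to0$ at infinity.

This implies $t\to0$, by the standard bound $G\le C\mathcal G(\cdot,x_0)$ outside a compact neighbourhood $K$ of $\{x_0\}\cup\operatorname{supp}\varphi$. To check the bound, choose $C$ so that it holds on $\partial K$. By Lemma 1 it then holds outside $K$ for the Dirichlet Green potentials of a smooth exhaustion of $\Omega$, and these increase to $G$.

**[PV, Theorem 5.3].** Here $I=(0,\infty)$, and $w$ is a locally bounded optimal Hardy weight for $-d^2/d\tau^2$ with ground state $f$. We only need to check (1).

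The second integral in (1) diverges by the definition of null-criticality at the end $0$. Suppose the first were finite, and put $\sigma(\tau)=\int_0^\tau f^{-2}$. Then $y=f\sqrt\sigma>0$ would satisfy
$$-y''-wy=\frac{y}{4\sigma^2f^4},$$
contradicting the criticality of $-d^2/d\tau^2-w$. So (1) holds, and (a)–(d) give the four assertions of that theorem, the last one without the symmetry assumption.

**[PV, Theorem 6.4].** Let $0<a\le1/\sup t$ and $I=(0,2/a)$. Take $f=\sqrt{2\tau-a\tau^2}$ and $w=f^{-4}\ge(2\tau)^{-2}$. Then $-f''=wf$, and $f'\ge0$ on $(0,1/a]$. Also,
$$f^{-2}=wf^2=\frac1{2\tau-a\tau^2}$$
is not integrable at $0$. So the Theorem applies and $W$ is optimal. Taking $a=0$ and $I=(0,\infty)$ gives the Green potential form of the Devyver–Fraas–Pinchover theorem.
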